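\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem*{exm}{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cZ}{{\check Z}}
\newcommand{\cR}{{\check R}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sk}{Sk}

\title{Congruence skein relations for links colored by power sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the congruence skein relations that Chen, Liu, Peng and Zhu conjectured for the HOMFLYPT invariants of links colored by a power sum. Their conjecture concerns links in the $3$-sphere and power sums of prime degree. We show that the relations are local: they hold in the skein module of every oriented $3$-manifold, and in every degree $n\ge 2$, modulo powers of the $n$-th cyclotomic polynomial in $q^2$. The proof combines Newton's formula for elementary symmetric functions with the hook expansion of quantum power sums.
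\end{abstract}

\maketitle

\section{Introduction}

All links in this paper are framed and oriented, and diagrams carry the blackboard framing. For indeterminates $q$ and $t$ we write
$$\{j\}=q^j-q^{-j},\qquad z=\{1\},\qquad [j]=\{j\}/z .$$
The number of components of a link $L$ is denoted by $\#L$, and $\sigma_1,\sigma_2,\ldots$ are the positive generators of the braid groups; on two strands we write $\sigma=\sigma_1$. Links $L_+,L_-,L_0$ form a \emph{skein triple} if they agree outside a ball, in which they look like $\sigma$, $\sigma^{-1}$ and $\sigma^0$, respectively. The crossing is \emph{mixed} if its two strands belong to different components of $L_+$, and it is a \emph{self-crossing} otherwise.

\medskip

Let $M$ be an oriented $3$-manifold, and fix a subring of $\Q(q)[t^{\pm1}]$ that contains $q^{\pm1}$, $t^{\pm1}$ and $z^{-1}$. The \emph{skein module} $\Sk(M)$ is spanned over this ring by the isotopy classes of links in $M$, including the empty link, subject to three relations:
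\begin{itemize}
\item $L_+-L_-=zL_0$ for every skein triple;
\item adding a positive kink multiplies a link by $t$;
\item adding a split unknot with framing $0$ multiplies a link by $(t-t^{-1})/z$.
\end{itemize}
We identify $\Sk(S^3)$ with the ground ring. The class of $L$ is then its \emph{framed HOMFLYPT polynomial} $H(L)$. The normalization $\cZ_1(L)=z^{\#L}H(L)$ satisfies
\begin{equation}\label{classical}
\cZ_1(L_+)-\cZ_1(L_-)=\begin{cases} z^2\,\cZ_1(L_0) & \text{at a mixed crossing},\\ \cZ_1(L_0) & \text{at a self-crossing},\end{cases}
\end{equation}
and therefore $\cZ_1(L)\in\Z[z^2,t^{\pm1}]$.

\medskip

The framing identifies a neighborhood of each component with the thickened annulus. We may thus \emph{color} the component by any element of the skein module of the thickened annulus. The color that interests us is
$$N_n=z\sum_{i=0}^{n-1}\bigl(\text{closure of the $n$-braid }\sigma_1\cdots\sigma_i\,\sigma_{i+1}^{-1}\cdots\sigma_{n-1}^{-1}\bigr).$$
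In the dictionary between closed braids and symmetric functions, recalled in Section \ref{hooks}, $N_n$ is $\{n\}$ times the power sum $p_n$. We write $\br L_n\in\Sk(M)$ for the link $L$ with every component colored by $N_n$. For $M=S^3$ this is the \emph{reformulated colored HOMFLYPT invariant} $\cZ_n(L)$ of \cite{clpz}. Every closed braid in $N_n$ is a knot, so $\cZ_n(L)$ is a sum of values of $\cZ_1$ and lies in $\Z[z^2,t^{\pm1}]$.

\medskip

A crossing of $L$ becomes $n^2$ crossings after coloring, and \eqref{classical} no longer holds. Chen, Liu, Peng and Zhu \cite{clpz} conjectured that it survives as a congruence.

\begin{conj}[Congruence skein relations -- CSR]
Let $p$ be a prime, and let $L_+,L_-,L_0$ be a skein triple in $S^3$. In the ring $\Z[z^2,t^{\pm1}]$ we have
\begin{align*}
\cZ_p(L_+)-\cZ_p(L_-)&\equiv(-1)^{p-1}p\,\{p\}^2\,\cZ_p(L_0) \pmod{\{p\}^2[p]^2} &&\text{at a mixed crossing},\\
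\cZ_p(L_+)-\cZ_p(L_-)&\equiv(-1)^{p-1}\cZ_p(L_0) \pmod{[p]^2} &&\text{at a self-crossing}.
\end{align*}
\end{conj}

\begin{exm}
Let $L_\pm$ be the unknot with one positive or negative kink, so that $L_0$ is the unlink with two components. Formula \eqref{twist} below gives
$$\cZ_2(L_+)-\cZ_2(L_-)=-\cZ_2(L_0)+[2]^2\,(t^4-t^2-t^{-2}+t^{-4}).$$
In particular, the modulus $[p]^2$ cannot be replaced by $[p]^3$ in general.
\end{exm}

The conjecture arose from the framed version of the Labastida--Mari\~no--Ooguri--Vafa conjecture; see \cite{lp} for the unframed version. We use neither of these. In \cite{clpz}, CSR is verified on many examples, among them infinite families of torus links for $p=2$. One of its consequences, the Hecke lifting conjecture, was proved for torus knots by Zhu \cite{zhu}. We know of no published proof of either relation in general.

\medskip

For $n\ge2$, let $R_n$ be the ring of those elements of $\Q(q)[t^{\pm1}]$ that have no pole at any value of $q$ for which $q^2$ is a primitive $n$-th root of unity. An element of $R_n$ is divisible by $\{n\}^k$ if and only if it vanishes to order at least $k$ at these values. Note that $\{j\}$ is a unit of $R_n$ when $n\nmid j$, and a multiple of $\{n\}$ when $n\mid j$.

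\medskip

Our main result removes the restrictions on the manifold and on the degree.

\begin{thm}[Local congruence skein relations -- LCSR]
Let $n\ge2$, and let $L_+,L_-,L_0$ be a skein triple in an oriented $3$-manifold $M$. The following congruences hold in the skein module $\Sk(M)$ over $R_n$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item At a mixed crossing,
$$\br{L_+}_n-\br{L_-}_n\equiv(-1)^{n-1}n\,\{n\}^2\,\br{L_0}_n\pmod{\{n\}^4\Sk(M)}.$$
\item At a self-crossing,
$$\br{L_+}_n-\br{L_-}_n\equiv(-1)^{n-1}\br{L_0}_n\pmod{\{n\}^2\Sk(M)}.$$
\end{enumerate}
\end{thm}

Here are some cases of the theorem.
\begin{itemize}
\item $M$ is a link complement: the components that avoid the crossing may be given arbitrary colors with coefficients in $R_n$.
\item $M$ is a thickened surface: we obtain congruences in its skein algebra.
\item $M=S^3$, and $L_\pm$ are the kinked unknots: the leading coefficient in $t$ gives a $q$-analogue of Babbage's congruence, see Section \ref{final}.
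\item $M=S^3$ and $n$ is prime: we obtain the conjecture.
\end{itemize}

\begin{cor}\label{csr}
CSR holds for all primes and all links.
\end{cor}

For prime $n$, the next statement is the Hecke lifting conjecture \cite{clpz,zhu}. We denote the writhe of a diagram of $L$ by $w(L)$.

\begin{cor}\label{hecke}
For every link $L$ in $S^3$ and every $n\ge2$,
$$\cZ_n(L;q,t)\equiv(-1)^{(n-1)w(L)}\cZ_1(L;q^n,t^n)\pmod{\{n\}^2R_n}.$$
If $n$ is prime, the congruence holds modulo $[n]^2$ in $\Z[z^2,t^{\pm1}]$.
\end{cor}

For an unoriented framed link $L$, let $\cR_p(L)$ be the sum of $\cZ_p$ over all orientations of $L$. Chen and Zhu \cite{cz} proposed an analogue of CSR for such composite invariants.

\begin{cor}\label{composite}
Let $p$ be a prime. Take a skein triple in $S^3$ at a mixed crossing, forget the orientations, and let $L_\infty$ be the other smoothing. Then
$$\cR_p(L_+)-\cR_p(L_-)\equiv(-1)^{p-1}p\,\{p\}^2\bigl(\cR_p(L_0)-\cR_p(L_\infty)\bigr)\pmod{\{p\}^2[p]^2}.$$
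\end{cor}

In Section \ref{mixed} we give an exact formula for the smoothing of a mixed crossing, and deduce part (a) of LCSR. In Section \ref{hooks} we use symmetric functions to check part (b) for two links in the solid torus. Section \ref{self} shows that part (a) carries these two cases over to all self-crossings. The corollaries are proved in Section \ref{sphere}, and Section \ref{final} contains some remarks.

\section{Proof of the relation for mixed crossings}\label{mixed}

From now on $n\ge2$ is fixed, and skein modules are taken over $R_n$ unless we say otherwise. We abbreviate
$$\varepsilon=\{n\},\qquad \theta=(-1)^{n-1},\qquad \br L=\br L_n .$$
A congruence modulo $\varepsilon^k$ means that the difference is $\varepsilon^k$ times an element of the skein module.

\medskip

Let $M'\subseteq M$ be a submanifold, and fix a colored link outside $M'$. Taking the union with this link is an $R_n$-linear map $\Sk(M')\to\Sk(M)$. It therefore suffices to prove each congruence in a neighborhood of the components and balls that it involves.

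\medskip

For a compact oriented surface $F$ we write $\Sk(F)$ for $\Sk(F\times[0,1])$. It is an algebra, in which $uv$ is obtained by placing $u$ above $v$, and we put $[u,v]=uv-vu$. For an oriented simple closed curve $c$ on $F$, let $N_j(c)$ be the curve $c$ colored by $N_j$. We need two known results.

\begin{thm}[Przytycki \cite{prz}]\label{free}
The module $\Sk(F)$ is free. In particular, the skein module of a handlebody is free.
\end{thm}

Przytycki works with unframed links over $\Z[t^{\pm1},z^{\pm1}]$. Our version follows by normalizing with the writhe and extending scalars. The theorem has two uses. We may cancel powers of $\varepsilon$ in the skein module of a handlebody, and an identity between elements of $\Sk(F)$ holds as soon as it holds over $\Q(q)[t^{\pm1}]$.

\medskip

For the second result, consider a thickened annulus with oriented core $c$. Let $x^0$ be an oriented arc that runs straight from one boundary circle of the annulus to the other. For $k\ge0$, let $x^k$ be the arc with the same ends that spirals $k$ times around the annulus in the direction of $c$.

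\begin{thm}[Morton \cite{mor1,mor2}, see also \cite{ms}]\label{morton}
Modulo the skein relations over $\Q(q)[t^{\pm1}]$, we have
$$N_j(c)\,x^0-x^0N_j(c)=\pm\{j\}^2x^j,$$
where the sign is that of the crossing formed by $c$ above $x^0$.
\end{thm}

A Dehn twist of the annulus fixes $N_j(c)$ and takes $x^k$ to $x^{k+1}$. Hence, with the same sign,
\begin{equation}\label{pass}
N_j(c)\,x^k-x^kN_j(c)=\pm\{j\}^2x^{k+j}\qquad(k\ge0).
\end{equation}

\begin{lemma}\label{comm}
For every oriented simple closed curve $c$ on $F$ and every $v\in\Sk(F)$, we have $[N_j(c),v]\in\{j\}^2\Sk(F)$.
\end{lemma}

\begin{proof}
We may assume that $v$ is a link that meets a thickened annulus around $c$ in straight transversal arcs at distinct heights. Lower $N_j(c)$ from the top of this thickened annulus to the bottom. By Theorem \ref{morton}, each passage through an arc contributes $\pm\{j\}^2$ times a link. The resulting identity holds over $R_n$ by Theorem \ref{free}.
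\end{proof}

Now let $F$ be a torus with one boundary circle. Let $a$ and $b$ be oriented simple closed curves on $F$ that meet once, in such a way that $a$ above $b$ is a positive crossing. Let $d$ be their oriented smoothing; it is the image of $b$ under a Dehn twist along $a$. By Lemma \ref{comm} and Theorem \ref{free}, the formula
$$D_jv=\{j\}^{-2}[N_j(a),v]$$
defines an $R_n$-linear operator on $\Sk(F)$. For a partition $\mu$ with $\ell(\mu)$ parts, of which $m_i$ are equal to $i$, put $D_\mu=D_{\mu_1}D_{\mu_2}\cdots$ and $z_\mu=\prod_i i^{m_i}m_i!$.

\begin{prop}\label{exact}
In $\Sk(F)$ we have
$$N_n(d)=\sum_{\mu\vdash n}\frac{(-1)^{n-\ell(\mu)}}{z_\mu}\,D_\mu N_n(b).$$
\end{prop}

\begin{proof}
Draw the closed braids of $N_n(b)$ with all their crossings away from $a$. Each of them then meets a thickened annulus around $a$ in the same $n$ straight, equally oriented arcs. We place these arcs at $n$ distinct heights.

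For a monomial $f=x_1^{k_1}\cdots x_n^{k_n}$, let $W(f)\in\Sk(F)$ be obtained from $N_n(b)$ by replacing the $i$-th arc, at its own height, by the spiral $x^{k_i}$. Extend $W$ linearly to $\Q[x_1,\ldots,x_n]$. Clearly $W(1)=N_n(b)$. Making every arc spiral once is the Dehn twist along $a$, so $W(x_1\cdots x_n)=N_n(d)$.

Lower $N_j(a)$ through the $n$ arcs of $W(f)$. By \eqref{pass}, the $i$-th arc contributes $\{j\}^2W(x_i^jf)$. Thus
$$D_jW(f)=W\bigl((x_1^j+\cdots+x_n^j)f\bigr),$$
and $D_\mu N_n(b)=W(p_\mu(x_1,\ldots,x_n))$. It remains to apply $W$ to Newton's formula
$$x_1\cdots x_n=\sum_{\mu\vdash n}(-1)^{n-\ell(\mu)}z_\mu^{-1}\,p_\mu(x_1,\ldots,x_n).\qedhere$$
\end{proof}

\begin{proof}[Proof of part (a) of LCSR]
If $j<n$, then $\{j\}$ is a unit, and Lemma \ref{comm} for the curve $b$ gives
$$D_jN_n(b)=-\{j\}^{-2}[N_n(b),N_j(a)]\in\varepsilon^2\Sk(F).$$
The operators $D_i$ are $R_n$-linear, so every term with $\mu\ne(n)$ in Proposition \ref{exact} is divisible by $\varepsilon^2$. Therefore $N_n(d)\equiv\theta n^{-1}D_nN_n(b)\pmod{\varepsilon^2}$, that is,
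$$N_n(a)N_n(b)-N_n(b)N_n(a)\equiv\theta n\,\varepsilon^2N_n(d)\pmod{\varepsilon^4}.$$
Given a mixed crossing in $M$, glue the framing annuli of the two components along a square at the crossing. The result is a copy of $F$. In its thickening, the parts of $L_+$, $L_-$, $L_0$ that pass through the crossing are $ab$, $ba$ and $d$, respectively. This proves the claim.
\end{proof}

\section{A computation via quantum power sums}\label{hooks}

Let $A$ be an annulus. Let $\tau$ be the automorphism of $\Sk(A)$ that sends a color $v$ to the core with one positive kink, colored by $v$. For $k=\pm1$, let $T_k$ be the $(2,k)$ torus curve in the thickened annulus, framed by the torus. Equivalently, $T_k$ is the closure of $\sigma^k$ with one additional kink of sign $k$. We write $s_\lambda$ for a Schur function, and $c(\lambda)$ for the sum of the contents of the cells of $\lambda$.

\medskip

The following theorem collects results of Aiston and Morton \cite{am}, Lukac \cite{luk} and Morton \cite{mor1,mor2}. Part (b) is the Rosso--Jones formula \cite{rj}, in the skein form given by Morton and Manch\'on \cite{mm}.

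\begin{thm}\label{dictionary}
Over $\Q(q)[t^{\pm1}]$, the assignment $p_j\mapsto N_j/\{j\}$ embeds the algebra of symmetric functions in $\Sk(A)$. Under this embedding:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $\tau s_\lambda=t^{|\lambda|}q^{2c(\lambda)}s_\lambda$;
\item the curve $T_k$ colored by $f$ equals $\tau^{k/2}(p_2\circ f)$, where $\circ$ is plethysm and $\tau^{k/2}s_\lambda=t^{k|\lambda|/2}q^{kc(\lambda)}s_\lambda$;
\item the unknot in $S^3$ with framing $0$, colored by $N_j$, equals $t^j-t^{-j}$.
\end{enumerate}
\end{thm}

In (b), the map $f\mapsto p_2\circ f$ is linear over the ground ring and sends $p_j$ to $p_{2j}$.

\medskip

By the Murnaghan--Nakayama rule, $p_m=\sum_{i=0}^{m-1}(-1)^is_{m-i,1^i}$. The content sums of these hooks form the arithmetic progression $c(m-i,1^i)=m(m-1-2i)/2$. Twisting a power sum therefore produces a \emph{quantum power sum}, for which we have
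\begin{equation}\label{qps}
(y-y^{-1})\sum_{i=0}^{m-1}(-1)^iy^{m-1-2i}s_{m-i,1^i}=[u^m]\exp\Bigl(\sum_{j\ge1}(y^j-y^{-j})\,p_j\frac{u^j}j\Bigr).
\end{equation}
Here $[u^m]$ extracts a coefficient. To obtain \eqref{qps}, start from the hook expansion
$$(1-Q)\sum_{i=0}^{m-1}(-Q)^is_{m-i,1^i}=\sum_{\lambda\vdash m}(1-Q)^{\ell(\lambda)}m_\lambda=[u^m]\prod_r\frac{1-Qx_ru}{1-x_ru},$$
in which $m_\lambda$ is a monomial symmetric function (see \cite{ram} or \cite[Section 4]{kon}). Then put $Q=y^{-2}$ and multiply by $y^m$.

\medskip

For $k=\pm1$, define
$$E_k(u)=\exp\Bigl(k\sum_{j\ge1}\frac{\{nj\}}{\{j\}}\,N_j\,\frac{u^j}j\Bigr).$$
The quotients $\{nj\}/\{j\}$ are Laurent polynomials, so the coefficients of $E_k(u)$ lie in $\Sk(A)$. Theorem \ref{dictionary} and \eqref{qps}, with $y=q^{kn}$ and $m=n$ or $m=2n$, give
\begin{align}
\tau^kN_n&=k\,t^{kn}\,[u^n]E_k(u),\label{twist}\\
\br{T_k}&=k\,t^{kn}\,[u^{2n}]E_k(u).\label{torus}
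\end{align}
By Theorem \ref{free}, both identities hold over $R_n$.

\begin{lemma}\label{annulus}
Let $\br{\sigma^k}\in\Sk(A)$ denote the colored closure of $\sigma^k$. Modulo $\varepsilon^2$ we have
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $\tau^{\pm1}N_n\equiv\theta\,t^{\pm n}N_n$;
\item $\br{\sigma}-\br{\sigma^{-1}}\equiv\theta\br{\sigma^0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Laurent polynomial $y^{n-1}+y^{n-3}+\cdots+y^{1-n}$ is invariant under $y\mapsto y^{-1}$, so its derivative vanishes at $y=\pm1$. Its value there is $ny^{n-1}$. If $q^2$ is a primitive $n$-th root of unity, then $q^n=\pm1$, and $q^n=-1$ when $n$ is even. Taking $y=q^n$ and $y=q^{2n}$, we get
$$\frac{\{n^2\}}{\{n\}}\equiv\theta n,\qquad\frac{\{2n^2\}}{\{2n\}}\equiv n\pmod{\varepsilon^2}.$$
On the other hand, $\{nj\}/\{j\}$ is divisible by $\varepsilon$ when $n\nmid j$.

The coefficients of $u^n$ and $u^{2n}$ in $E_k(u)$ are sums over the partitions of $n$ and $2n$. If such a partition has a part that is not divisible by $n$, then it has at least two such parts, and its term is divisible by $\varepsilon^2$. Only $(n)$, $(2n)$ and $(n,n)$ remain. Hence
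$$[u^n]E_k(u)\equiv k\theta N_n,\qquad[u^{2n}]E_k(u)\equiv\tfrac12\bigl(kN_{2n}+N_n^2\bigr).$$
The first congruence and \eqref{twist} prove (a). By (a), we have $\br{T_k}\equiv\theta t^{kn}\br{\sigma^k}$. The second congruence and \eqref{torus} now give
$$\br{\sigma^k}\equiv\tfrac12\,\theta\bigl(N_{2n}+kN_n^2\bigr)\qquad(k=\pm1).$$
Since $\br{\sigma^0}=N_n^2$, this proves (b).
\end{proof}

\section{Proof of the relation for self-crossings}\label{self}

Let $J$ be a knot in $M$. A \emph{site} of $J$ is a ball $B$ that meets $J$ in two arcs, together with an orientation-preserving identification of this pair with the trivial $2$-braid. Let $J(i)$ be the link obtained by inserting $\sigma^i$ in $B$. It is a knot for even $i$, and it has two components for odd $i$. Define
$$\delta^+_B=\br{J(2)}-\br{J(0)}-\theta\br{J(1)},\qquad
\delta^-_B=\br{J(0)}-\br{J(-2)}-\theta\br{J(-1)}.$$
Once the other components are removed, every skein triple at a self-crossing has the form $J(2),J(0),J(1)$. So we have to prove that $\delta_B^+\equiv0\pmod{\varepsilon^2}$ for all $J$ and $B$.

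\medskip

We use two lemmas. The first shows that the sum of $\delta^+_B$ and $\delta^-_B$ vanishes. The second allows us to move their difference to another site.

\begin{lemma}\label{sum}
For every site $B$, we have $\delta_B^++\delta_B^-\equiv0\pmod{\varepsilon^2}$.
\end{lemma}

\begin{proof}
We first treat one model. Take a square in which $3$-braids run upward, and read braid words from the bottom. Attach two untwisted bands. The first carries two parallel arcs, from the top ends $1,2$ to the bottom ends $2,3$, respectively. The second carries one arc, from the top end $3$ to the bottom end $1$. The resulting surface $F$ is a torus with one boundary circle. For a $3$-braid $\beta$, let $C(\beta)\in\Sk(F)$ be its closure by these arcs, with all components colored by $N_n$.

Let $a$ and $c$ be the simple closed curves that pass once through the first and the second band, respectively. Let $v_k$ be the image of $\br{\sigma^k}\in\Sk(A)$ when $A$ is placed along $a$. Then
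$$N_n(c)\,v_k=C(\sigma_2^k\sigma_1\sigma_2),\qquad v_k\,N_n(c)=C(\sigma_2^k\sigma_1^{-1}\sigma_2^{-1}).$$
The last two crossings are mixed, since they lie between $c$ and other components. Change them one after the other, and apply part (a) of LCSR each time. We obtain
$$[N_n(c),v_k]\equiv\theta n\,\varepsilon^2\bigl(C(\sigma_2^{k+1})+C(\sigma_2^k\sigma_1^{-1})\bigr)\pmod{\varepsilon^4}.$$
The crossing $\sigma_1^{-1}$ slides through the first band and comes back at the bottom as $\sigma_2^{-1}$. Writing $C_i=C(\sigma_2^i)$, we therefore have
\begin{equation}\label{transport}
[N_n(c),v_k]\equiv\theta n\,\varepsilon^2\,(C_{k+1}+C_{k-1})\pmod{\varepsilon^4}.
\end{equation}

By Lemma \ref{annulus}(b), the element $v_1-v_{-1}-\theta v_0$ is divisible by $\varepsilon^2$. By Lemma \ref{comm}, its commutator with $N_n(c)$ is divisible by $\varepsilon^4$. We substitute \eqref{transport} and cancel $\theta n\varepsilon^2$, as Theorem \ref{free} allows. This gives
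$$C_2-C_{-2}-\theta\,(C_1+C_{-1})\equiv0\pmod{\varepsilon^2}.$$
This is the lemma for the closure $J$ of the trivial $3$-braid, which is a knot, and the site $B$ that surrounds strands $2$ and $3$.

Now let $J$ and $B$ be arbitrary. The square of the site, together with the framing bands of the two arcs of $J\setminus B$, forms a surface $F'$. Because $J$ is a knot, one band joins the top left end to the bottom right end, and the other joins the top right end to the bottom left end. Thus $F'$ is a torus with one boundary circle, and the family of links $J(i)$ in $F'\times[0,1]$ is the same, up to homeomorphism, for all $J$ and $B$. In our model, $F'$ lies in $F$. Both are tori with one boundary circle, so the complement of $F'$ is a collar of $\partial F$, and $\Sk(F')\to\Sk(F)$ is an isomorphism. The congruence therefore holds in $\Sk(F')$, and hence in general.
\end{proof}

We call two disjoint sites $B,B'$ of $J$ \emph{interlaced} if $J$ visits them in the cyclic order $B,B',B,B'$. The next proof compares the two orders in which two crossings can be changed, as in the construction of the HOMFLYPT polynomial by Lickorish and Millett \cite{lm}.

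\begin{lemma}\label{difference}
If $B$ and $B'$ are interlaced, then $\delta^+_B-\delta^-_B\equiv\delta^+_{B'}-\delta^-_{B'}\pmod{\varepsilon^2}$.
\end{lemma}

\begin{proof}
We work in a regular neighborhood of $J\cup B\cup B'$, which is a handlebody. Insert $\sigma^i$ in $B$ and $\sigma^j$ in $B'$, and let $g_{i,j}$ be the resulting colored link. Since the sites are interlaced, the link has one component when $i+j$ is even, and two when $i+j$ is odd.

Suppose that $i+j$ is odd. We can pass from $g_{i-1,j-1}$ to $g_{i+1,j+1}$ by two crossing changes, through either $g_{i+1,j-1}$ or $g_{i-1,j+1}$. All four changes take place at mixed crossings, because the corresponding smoothings are knots. Part (a) of LCSR gives, modulo $\varepsilon^4$,
$$\theta n\,\varepsilon^2(g_{i,j-1}+g_{i+1,j})\equiv g_{i+1,j+1}-g_{i-1,j-1}\equiv\theta n\,\varepsilon^2(g_{i-1,j}+g_{i,j+1}).$$
By Theorem \ref{free}, it follows that
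$$g_{i+1,j}-g_{i-1,j}\equiv g_{i,j+1}-g_{i,j-1}\pmod{\varepsilon^2}.$$
Subtract the case $(i,j)=(-1,0)$ from the case $(i,j)=(1,0)$. Part (a) also gives $g_{1,0}\equiv g_{-1,0}\pmod{\varepsilon^2}$, so
$$\delta_B^+-\delta_B^-\equiv g_{2,0}-2g_{0,0}+g_{-2,0}\equiv g_{1,1}-g_{1,-1}-g_{-1,1}+g_{-1,-1}\pmod{\varepsilon^2}.$$
The last expression does not change when $B$ and $B'$ exchange roles.
\end{proof}

\begin{proof}[Proof of part (b) of LCSR]
All congruences in this proof are modulo $\varepsilon^2$. Let $B$ be a site of $J$. By an isotopy away from $B$, create a positive and a negative kink next to each other. Let $J_0$ be the knot obtained by removing the positive kink.

View the positive kink as the braid $\sigma$ with its right strand closed up. Let $B''$ be a site that surrounds the two strands of this braid just below the crossing. Inserting $\sigma^{-1}$ in $B''$ gives $J_0$ together with a split unknot, and inserting $\sigma^{-2}$ gives $J_0$ with a negative kink. By Lemma \ref{annulus}(a) and Theorem \ref{dictionary}(c),
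$$\delta^-_{B''}\equiv\bigl(\theta t^n-\theta t^{-n}-\theta(t^n-t^{-n})\bigr)\br{J_0}=0 .$$
Lemma \ref{sum} then shows that $\delta^+_{B''}\equiv0$ as well.

One of the two arcs of $J\setminus B''$ is the small loop of the kink, and it does not meet $B$. Choose a point on this loop, and a second point on the arc of $J\setminus B$ that does not contain the first. Join the two points by a path that avoids $B$, $B''$ and the rest of $J$. A thin neighborhood of the path is a ball that meets $J$ in a trivial tangle of two arcs, so we can make it a site $B'$. By the choice of the points, $B'$ is interlaced with both $B$ and $B''$. Two applications of Lemma \ref{difference} give
$$\delta^+_B-\delta^-_B\equiv\delta^+_{B''}-\delta^-_{B''}\equiv0 .$$
Together with Lemma \ref{sum}, this yields $2\delta_B^+\equiv0$. Since $2$ is a unit of $R_n$, the proof is complete.
\end{proof}

\section{Proofs of the corollaries}\label{sphere}

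It remains to pass from $R_p$ to integer coefficients.

\begin{lemma}\label{integral}
Let $p$ be a prime and $k\ge1$. If $f\in\Z[z^2,t^{\pm1}]$ is divisible by $\{p\}^{2k}$ in $R_p$, then it is divisible by $[p]^{2k}$ in $\Z[z^2,t^{\pm1}]$.
\end{lemma}

\begin{proof}
The element $[p]^2=(q^{2p}+q^{-2p}-2)/z^2$ is a monic polynomial of degree $p-1$ in $z^2$, with integer coefficients. Divide $f$ by $[p]^{2k}$, and let $r$ be the remainder. Its degree in $z^2$ is less than $k(p-1)$. If $r\ne0$, then as a Laurent polynomial in $q^2$ it has fewer than $2k(p-1)$ nonzero roots, counted with multiplicity. But $r$ vanishes to order at least $2k$ at each of the $p-1$ primitive $p$-th roots of unity. So $r=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{csr}]
The relation at a self-crossing follows from part (b) of LCSR and Lemma \ref{integral}. At a mixed crossing, put
$$f=\cZ_p(L_+)-\cZ_p(L_-)-(-1)^{p-1}p\,\{p\}^2\cZ_p(L_0).$$
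By part (a) and Lemma \ref{integral}, $f=[p]^4g$ for some $g\in\Z[z^2,t^{\pm1}]$.

The invariants $\cZ_p(L_\pm)$ are sums of values of $\cZ_1$ on satellites of $L_\pm$, and corresponding satellites differ by $p^2$ changes of mixed crossings. By \eqref{classical}, $f$ vanishes at $z^2=0$. There $[p]^4=p^4\neq0$, so $z^2$ divides $g$. Hence $f$ is divisible by $z^2[p]^4=\{p\}^2[p]^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hecke}]
Let $h(L)$ be the class of $\theta^{w(L)}\cZ_n(L;q,t)-\cZ_1(L;q^n,t^n)$ in $R_n/\varepsilon^2R_n$. We have $w(L_\pm)=w(L_0)\pm1$. By LCSR and \eqref{classical}, the difference $h(L_+)-h(L_-)$ is $0$ at a mixed crossing and $h(L_0)$ at a self-crossing. By Lemma \ref{annulus}(a) and Theorem \ref{dictionary}(c), $h$ vanishes on unlinks with arbitrary framings. Every diagram becomes a diagram of an unlink after some crossing changes, so $h=0$ by induction on the number of crossings. The statement for primes follows from Lemma \ref{integral}.
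\end{proof}

\begin{proof}[Proof of Corollary \ref{composite}]
Fix orientations of the components that avoid the crossing. The other two components can be oriented in four ways. For two of these, the crossing of $L_+$ is positive, and the oriented smoothings are the two corresponding orientations of $L_0$. For the other two, the crossing is negative, and the oriented smoothings are the two corresponding orientations of $L_\infty$. Add the congruences of Corollary \ref{csr} over all orientations.
\end{proof}

\section{Final remarks}\label{final}

\subsection{} For composite $n$, the restriction to primitive roots of unity is necessary. Let $L_\pm$ be the kinked unknots. By \eqref{twist} and Theorem \ref{dictionary}(c), the coefficient of $t^{2n}$ in $\cZ_n(L_+)$ is
$$h_n(q^{n-1},q^{n-3},\ldots,q^{1-n})=\prod_{j=1}^{n-1}\frac{\{n+j\}}{\{j\}},$$
where $h_n$ is the complete symmetric function. This is the balanced $q$-analogue of $\binom{2n-1}{n}$. The same coefficient is $0$ in $\cZ_n(L_-)$ and $1$ in $\cZ_n(L_0)$. So part (b) of LCSR says that this $q$-binomial coefficient is congruent to $(-1)^{n-1}$ modulo $\varepsilon^2$. For odd primes this is Andrews' $q$-analogue of Babbage's congruence \cite{and}.

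Now let $n=dm$ with $d,m>1$, and let $q^2$ be a primitive $d$-th root of unity. By the $q$-Lucas theorem, the coefficient equals $\pm\binom{2m-1}m\ne\pm1$. Thus the relation at a self-crossing holds modulo $[n]^2$ for all links if and only if $n$ is prime.

\medskip

\subsection{} Bonahon and Wong \cite{bw} found that coloring by a Chebyshev polynomial respects the Kauffman bracket relations at a root of unity. Bonahon and Higgins \cite{bh} constructed related central elements for $\mathrm{SL}_d$. LCSR is a HOMFLYPT statement of the same kind. Here $t$ remains an indeterminate, and the relations also control derivatives in $q$ at the root of unity.

\medskip

\subsection{} At a mixed crossing, Proposition \ref{exact} gives the error term of the congruence explicitly. Our treatment of self-crossings is indirect, and we do not know a comparable closed formula for $\varepsilon^{-2}\delta_B^+$.

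\begin{thebibliography}{99}

\bibitem{am} A. K. Aiston and H. R. Morton, \emph{Idempotents of Hecke algebras of type A}, J. Knot Theory Ramifications 7 (1998).

\bibitem{and} G. E. Andrews, \emph{$q$-analogs of the binomial coefficient congruences of Babbage, Wolstenholme and Glaisher}, Discrete Math. 204 (1999).

\bibitem{bh} F. Bonahon and V. Higgins, \emph{Central elements in the $\mathrm{SL}_d$-skein algebra of a surface}, Math. Z. 308 (2024).

\bibitem{bw} F. Bonahon and H. Wong, \emph{Representations of the Kauffman bracket skein algebra I: invariants and miraculous cancellations}, Invent. Math. 204 (2016).

\bibitem{clpz} Q. Chen, K. Liu, P. Peng and S. Zhu, \emph{Congruence skein relations for colored HOMFLY-PT invariants}, Comm. Math. Phys. 400 (2023).

\bibitem{cz} Q. Chen and S. Zhu, \emph{Full colored HOMFLYPT invariants, composite invariants and congruence skein relations}, Lett. Math. Phys. 110 (2020).

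\bibitem{kon} M. Konvalinka, \emph{Skew quantum Murnaghan--Nakayama rule}, J. Algebraic Combin. 35 (2012).

\bibitem{lm} W. B. R. Lickorish and K. C. Millett, \emph{A polynomial invariant of oriented links}, Topology 26 (1987).

\bibitem{lp} K. Liu and P. Peng, \emph{Proof of the Labastida--Mari\~no--Ooguri--Vafa conjecture}, J. Differential Geom. 85 (2010).

\bibitem{luk} S. G. Lukac, \emph{Idempotents of the Hecke algebra become Schur functions in the skein of the annulus}, Math. Proc. Cambridge Philos. Soc. 138 (2005).

\bibitem{mor1} H. R. Morton, \emph{Skein theory and the Murphy operators}, J. Knot Theory Ramifications 11 (2002).

\bibitem{mor2} H. R. Morton, \emph{Power sums and Homfly skein theory}, Geom. Topol. Monogr. 4 (2002).

\bibitem{mm} H. R. Morton and P. M. G. Manch\'on, \emph{Geometrical relations and plethysms in the Homfly skein of the annulus}, J. London Math. Soc. 78 (2008).

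\bibitem{ms} H. R. Morton and P. Samuelson, \emph{The HOMFLYPT skein algebra of the torus and the elliptic Hall algebra}, Duke Math. J. 166 (2017).

\bibitem{prz} J. H. Przytycki, \emph{Skein module of links in a handlebody}, in Topology '90, de Gruyter, 1992.

\bibitem{ram} A. Ram, \emph{A Frobenius formula for the characters of the Hecke algebras}, Invent. Math. 106 (1991).

\bibitem{rj} M. Rosso and V. Jones, \emph{On the invariants of torus knots derived from quantum groups}, J. Knot Theory Ramifications 2 (1993).

\bibitem{zhu} S. Zhu, \emph{On Hecke lifting conjecture for framed knots}, Lett. Math. Phys.

\end{thebibliography}

\end{document}
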